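# Szlenk derivations of convex hulls: an exact theorem and the endpoint for summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey proved that a weak\*-compact set has summable Szlenk index if and only if its closed absolutely convex hull does. We strengthen this in two ways. First, we prove an exact invariance theorem for iterated Kuratowski derivations, finite or transfinite. It gives the optimal bound for the finite Szlenk derivations of the hull. Second, we show that a norming set has summable Szlenk index as soon as the $\varepsilon$-Szlenk index of its hull is $O(1/\varepsilon)$. More generally, $Cz(X,4\varepsilon)\le 1+6\varepsilon\,Sz(X,\varepsilon)^2$. We construct a space attaining this order, so the Szlenk and convex Szlenk indices of a Banach space need not be equivalent functions of $\varepsilon$.

## 1. Introduction

### Notation

Banach spaces are real or complex and need not be separable. Topological terms in $X^*$ refer to the weak\* topology, and diameters refer to the norm. Throughout, $K\subset X^*$ is nonempty and compact, and $L$ is its closed absolutely convex hull.

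The Kuratowski measure $\kappa(A)$ is the infimum of those $d$ for which $A$ is a finite union of sets of diameter at most $d$. For compact $H$ and $a>0$ put
$$s_aH=\{x\in H:\operatorname{diam}(V\cap H)>a\text{ for every neighbourhood }V\text{ of }x\},$$
$$k_aH=\{x\in H:\kappa(V\cap H)\ge a\text{ for every neighbourhood }V\text{ of }x\},$$
and let $s_0H=k_0H=H$. For convex $H$ put $\tilde s_aH=\overline{\rm co}\,s_aH$ and $\tilde k_aH=\overline{\rm co}\,k_aH$. Transfinite iterates are defined by taking intersections at limit ordinals.

The Szlenk index $Sz(H,\varepsilon)$ is the least $\alpha$ with $s_\varepsilon^\alpha H=\emptyset$. The convex Szlenk index $Cz(H,\varepsilon)$ is defined in the same way from $\tilde s_\varepsilon$.

For $d\in\{s,k,\tilde s,\tilde k\}$ and a tuple of ordinals $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$, define the *profile*
$$P^d_{\boldsymbol\xi}(H)=\text{the closure of }\{a\in\mathbb R_+^n:\ d_{a_1}^{\omega^{\xi_1}}\cdots d_{a_n}^{\omega^{\xi_n}}H\neq\emptyset\}.$$
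Write $P_n(H)=P^s_{(0,\dots,0)}(H)$. For $1\le q<\infty$, let $\sigma_{\xi,q}(H)$ be the supremum of $\|a\|_q$ over the profiles $P^s_{(\xi,\dots,\xi)}(H)$ of all lengths, and let $\sigma=\sigma_{0,1}$. Thus $H$ has *summable Szlenk index* exactly when $\sigma(H)<\infty$. Finally, put
$$g(H)=\sup\{N\varepsilon:\ N\in\mathbb N\cup\{0\},\ \varepsilon>0,\ s_\varepsilon^NH\ne\emptyset\}\le\sigma(H).$$
Then $g(H)<\infty$ means that $Sz(H,\varepsilon)=O(1/\varepsilon)$ as $\varepsilon\to0$. An index of a space $X$ is that index of $B_{X^*}$.

### Previous results

Causey [C1, Theorem 1.1] proved that $\sigma(K)<\infty$ if and only if $\sigma(L)<\infty$. His proof gives $\sigma(L)\le4\sigma(K)$. In [C2] he extended the equivalence to every $\sigma_{\xi,q}$. The ordinal Szlenk index of convex hulls was studied by Lancien, Procházka and Raja [LPR] and by Causey [C3]. In particular, [LPR] shows that $\sup_\varepsilon Sz(X,\varepsilon)=\sup_\varepsilon Cz(X,\varepsilon)$ for separable $X$.

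For separable $X$, Godefroy, Kalton and Lancien [GKL, Theorem 4.10] showed that summability is equivalent to $Cz(X,\varepsilon)=O(1/\varepsilon)$. When the indices are finite, they also proved [GKL, Theorem 4.5] that
$$Cz(X,\varepsilon)\le\sum_{j\ge0,\ 2^j\varepsilon\le c}2^j\,Sz(X,2^j\varepsilon/c)$$
for a universal constant $c$. Hence $Sz(X,\varepsilon)=O(\varepsilon^{-q})$ implies $Cz(X,\varepsilon)=O(\varepsilon^{-q})$ when $q>1$. At $q=1$, the case relevant to summability, this estimate loses a logarithm. Draga and Kochanek [DK] showed that having $Sz(X,\varepsilon)=O(\varepsilon^{-q})$ for all $q>1$ does not imply summability.

To my knowledge, neither the endpoint $q=1$ nor the general equivalence of the functions $Sz(X,\cdot)$ and $Cz(X,\cdot)$ had been decided.

### New results

**Theorem A.** *For every $K$ and every $\boldsymbol\xi$,*
$$\operatorname{co}P^k_{\boldsymbol\xi}(K)=\operatorname{co}P^k_{\boldsymbol\xi}(L)=\operatorname{co}P^{\tilde k}_{\boldsymbol\xi}(L),\tag{1}$$
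$$P^s_{\boldsymbol\xi}(L)\subset P^{\tilde s}_{\boldsymbol\xi}(L)\subset2\operatorname{co}P^s_{\boldsymbol\xi}(K).\tag{2}$$
*For finite derivations, (2) is optimal for every profile. That is, given $K$ and $n$, there is a compact $K'\subset\ell_\infty$ with $P_m(K')=P_m(K)$ for all $m$ and $P_n(\overline{\rm co}\,K')=2\operatorname{co}P_n(K)$.*

In particular,
$$\sigma_{\xi,q}(L)\le2\sigma_{\xi,q}(K).$$
This contains the equivalences from [C1] and [C2] stated above. For $\xi=0$, equality holds for $K=\{0\}\cup\{e_j:j\in\mathbb N\}\subset\ell_\infty$. The case $n=1$ of (1) says that each iterated Kuratowski measure $\inf\{a:k_a^{\omega^\xi}K=\emptyset\}$ is exactly invariant under passage to the hull. Corollary 4 determines which notions of summability pass to hulls.

**Theorem B.** *For every Banach space $X$,*
$$g(X)\le\sigma(X)\le g(X)^2.$$
*If $0<\varepsilon<1$ and $Sz(X,\varepsilon)$ is finite, then*
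$$Cz(X,4\varepsilon)\le1+6\varepsilon\,Sz(X,\varepsilon)^2.$$
*If $K$ is norming, meaning that $L$ contains a ball about $0$, then $K$ has summable Szlenk index if and only if $Sz(L,\varepsilon)=O(1/\varepsilon)$.*

Consequently, the condition $Sz(X,\varepsilon)=O(1/\varepsilon)$ characterizes the Asymptotic $c_0$ spaces among infinite-dimensional spaces, by [C1, Theorem 4.1]. It is preserved by uniform homeomorphisms of separable spaces, by [GKL], and it is a three-space property, by [CFL].

The next theorem shows that neither the norming hypothesis nor either exponent $2$ in Theorem B can be improved.

**Theorem C.**

1. *There is an absolutely convex compact $E\subset\ell_\infty$ with $g(E)\le3$ and $\sigma(E)=\infty$.*
2. *For every $G\ge1$ there is a space $Y$ isomorphic to $c_0$ with $g(Y)\le24G$ and $\sigma(Y)\ge G^2$.*
3. *There is a space $X$ with a 1-unconditional basis such that $Sz(X,\varepsilon)$ is always finite, $\varepsilon Sz(X,\varepsilon)\to\infty$ as $\varepsilon\to0$, and*
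$$Cz(X,\varepsilon)\ge\frac{\varepsilon\,Sz(X,\varepsilon)^2}{4000}\quad\text{for all sufficiently small }\varepsilon.$$
*Moreover, $Cz(X,\varepsilon)/Sz(X,\varepsilon/c)\to\infty$ for every $c\ge1$.*

The proofs are self-contained, but they build on several known ideas. The use of the Kuratowski derivation follows [LPR]. The first step of Lemma 2 is a weighted form of Darbo's argument [D] that $\kappa(\operatorname{co}A)=\kappa(A)$. The functions $D_w^\alpha u$ below are analogous to the transfinite oscillations in [R]. Theorem B combines the splitting argument of [GKL, Lemmas 2.2 and 2.4] with the localization behind Lancien's submultiplicativity lemma [GKL, Lemma 2.1]. It is related in spirit to Sari's constant-coefficient characterizations of asymptotic $\ell_p$ spaces [S].

## 2. Elementary facts

Derived sets are compact. They increase with the initial set, and they decrease as the parameter or the number of iterations increases. Hence each profile of a nonempty set is compact and *down-closed*: together with $a$, it contains every $b$ with $0\le b\le a$. If $a$ is in a profile and $0\le\lambda<1$, the derived set corresponding to $\lambda a$ is nonempty.

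For $0\le\lambda<1$ we have
$$s_{2a}H\subset k_aH\subset s_{\lambda a}H.\tag{3}$$
The second inclusion is clear. For the first, suppose a relative neighbourhood of $x$ is covered by finitely many sets of diameter less than $a$. We may take these sets closed, because the norm is lower semicontinuous. Removing those which miss $x$ leaves a relative neighbourhood of diameter less than $2a$.

Since $\kappa(A\cup A')=\max(\kappa(A),\kappa(A'))$, transfinite induction gives
$$k_a^\alpha(H\cup H')=k_a^\alpha H\cup k_a^\alpha H'.\tag{4}$$

**Tree criterion.** Let $(x_t)\subset H$ be indexed by the sequences $t$ of positive integers of length $0\le|t|\le n$. Suppose that, whenever $|t|<n$, we have $x_{t^\frown j}\to x_t$ as $j\to\infty$ and
$$\operatorname{diam}\big(\{x_t\}\cup\{x_{t^\frown j}:j\ge J\}\big)\ge a_{|t|+1}\quad\text{for all }J.$$
Then $a\in P_n(H)$. Indeed, downward induction on $|t|$ gives $x_t\in s_{\lambda a_{|t|+1}}\cdots s_{\lambda a_n}H$ for $0<\lambda<1$.

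## 3. Proof of Theorem A

Let $R=\operatorname{diam}K$, let $\mathbb S$ be the set of unimodular scalars, and let $\mathcal U$ be the set of bounded upper semicontinuous real functions on $K$. We write $[u\ge t]$ for a superlevel set of $u$ within its domain.

Say that a continuous real affine function $h$ on $X^*$ *dominates* $u\in\mathcal U$ if $h(\theta z)>u(z)$ for all $(\theta,z)\in\mathbb S\times K$. For $x\in L=\overline{\rm co}(\mathbb SK)$ define
$$\hat u(x)=\inf\{h(x):h\text{ dominates }u\}.$$
The function $\hat u$ is concave and upper semicontinuous, and $\inf u\le\hat u\le\sup u$. The map $u\mapsto\hat u$ is monotone and commutes with adding constants. Moreover,
$$\text{if a net }(u_\beta)\subset\mathcal U\text{ decreases pointwise to }u\in\mathcal U,\text{ then }\hat u=\inf_\beta\widehat{u_\beta}.\tag{5}$$
Indeed, if $h$ dominates $u$, the increasing open sets $\{(\theta,z):h(\theta z)>u_\beta(z)\}$ cover the compact space $\mathbb S\times K$. So $h$ dominates some $u_\beta$.

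For $w>0$ and an ordinal $\alpha\ge1$ put
$$D_w^\alpha u(z)=\sup\{t+wa:\ t\in\mathbb R,\ a\ge0,\ z\in k_a^\alpha[u\ge t]\}.$$
Then $u\le D_w^\alpha u\le u+wR$.

**Lemma 1.** *Let $u\in\mathcal U$.*

*(a) We have $D_w^\alpha u\in\mathcal U$. If $\alpha$ is a limit ordinal, then $D_w^\beta u$ decreases to $D_w^\alpha u$ as $\beta\uparrow\alpha$.*

*(b) If $r'<r$, the set $[D_{w_1}^{\alpha_1}\cdots D_{w_n}^{\alpha_n}u\ge r]$ is covered by finitely many sets $k_{a_1}^{\alpha_1}\cdots k_{a_n}^{\alpha_n}[u\ge t]$ with $t+\sum_i w_ia_i\ge r'$.*

*Proof.* In the supremum defining $D_w^\alpha u$ we may restrict $(t,a)$ to the rectangle $[\inf u,\sup u]\times[0,R]$. Given $\delta>0$, choose a finite grid in this rectangle such that rounding both coordinates down to the grid decreases $t+wa$ by at most $\delta$. Let $v^\alpha$ be the function obtained by restricting the supremum to the grid. For every $\alpha$,
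$$v^\alpha\le D_w^\alpha u\le v^\alpha+\delta.$$
The set $[v^\alpha\ge r]$ is the finite union of the closed sets $k_a^\alpha[u\ge t]$ over the grid points with $t+wa\ge r$. Hence $v^\alpha$ is upper semicontinuous, and $v^\beta\downarrow v^\alpha$ at limit ordinals. Letting $\delta\to0$ proves (a). Taking $\delta\le r-r'$ proves (b) for $n=1$. The general case of (b) follows by induction on $n$, using (4). ∎

**Lemma 2.** *For every ordinal $\xi$ and all $u\in\mathcal U$, $w>0$, $a\ge0$ and $t\in\mathbb R$,*
$$\tilde k_a^{\omega^\xi}[\hat u\ge t]\subset\Big[\widehat{D_w^{\omega^\xi}u}\ge t+wa\Big].$$

*Proof.* The case $a=0$ is immediate, so let $a>0$. We use induction on $\xi$.

**The case $\xi=0$.** Put $v=D_w^1u$. The right side is closed and convex, so it suffices to show that it contains $k_a[\hat u\ge t]$. Suppose that $\hat u(x)\ge t$ and $\hat v(x)<t+wa$. Choose $h$ dominating $v$, and a number $r$, with
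$$t\le h(x)<r<t+wa.$$

We claim that $\mathbb S\times K$ is a finite union of nonempty sets $\Theta_j\times F_j$ satisfying
$$\sup_{F_j}u+w\operatorname{diam}(\Theta_jF_j)\le\inf_{\Theta_jF_j}h.\tag{6}$$
Fix $(\theta,z)\in\mathbb S\times K$, and take $\delta>0$ with $h(\theta z)>v(z)+3\delta$. For $0\le i\le I$ put
$$t_i=u(z)-i\delta,\qquad b_i=(v(z)-t_i+\delta)/w>0,$$
where $I$ is so large that $t_I\le\inf u$. Since $t_i+wb_i>v(z)$, we have $z\notin k_{b_i}[u\ge t_i]$. We can therefore choose open neighbourhoods $V$ of $z$ in $K$ and $\Theta$ of $\theta$ in $\mathbb S$ such that:

- $\kappa(V\cap[u\ge t_i])<b_i$ for $0\le i\le I$;
- $u<u(z)+\delta$ on $V$, and $h>v(z)+3\delta$ on $\Theta V$;
- $w\operatorname{diam}(\Theta)\sup_{y\in K}\|y\|\le\delta$.

The sets $V\cap[t_i\le u<t_i+\delta]$ cover $V$. Split the $i$-th of them into finitely many sets $F$ of diameter less than $b_i$. Each nonempty piece satisfies
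$$\sup_Fu+w\operatorname{diam}(\Theta F)\le t_i+\delta+wb_i+\delta=v(z)+3\delta\le\inf_{\Theta F}h.$$
Compactness of $\mathbb S\times K$ now proves the claim.

Put $C_j=\overline{\rm co}(\Theta_jF_j)$, $d_j=\operatorname{diam}C_j$ and $m_j=\sup_{F_j}u$. Taking closed convex hulls does not change diameters, so (6) gives $h\ge m_j+wd_j$ on $C_j$. Let $\Delta$ be the simplex of convex coefficients $(\lambda_j)$, and set
$$Z=\Big\{\Big(\sum_j\lambda_jy_j,\ \tau\Big):\ \lambda\in\Delta,\ y_j\in C_j,\ \tau\le\sum_j\lambda_jm_j\Big\}\subset X^*\times\mathbb R.$$
This is the sum of a compact convex set and a closed ray, so it is closed and convex. It projects onto $L$ and contains every point $(\theta z,u(z))$.

It follows that $(y,\hat u(y))\in Z$ for every $y\in L$. Otherwise, separation gives a continuous real linear functional $\phi$ and real numbers $b,c$ with
$$\phi(y')+b\tau\le c<\phi(y)+b\hat u(y)\qquad\text{for all }(y',\tau)\in Z.$$
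Since $(y,\tau)\in Z$ for some $\tau<\hat u(y)$, we have $b>0$. Then $(c-\phi)/b+\delta$ dominates $u$ for every $\delta>0$. This contradicts $(c-\phi(y))/b<\hat u(y)$.

Consequently, every $y$ in the set $A=\{y\in L:\hat u(y)\ge t,\ h(y)<r\}$ can be written as $\sum\lambda_jy_j$ with $y_j\in C_j$ and $\sum\lambda_jm_j\ge t$. For this representation,
$$w\sum_j\lambda_jd_j\le h(y)-\sum_j\lambda_jm_j<r-t.$$
Thus $A$ is covered by the sets $\sum\lambda_jC_j$, where $\lambda$ ranges over
$$\Delta'=\Big\{\lambda\in\Delta:\sum_j\lambda_jd_j\le(r-t)/w\Big\}.$$
Each of these sets has diameter at most $(r-t)/w$. A finite $\delta$-net of $\Delta'$ for the $\ell_1$ distance therefore gives
$$\kappa(A)\le(r-t)/w+2\delta\sup_{y\in L}\|y\|.$$
Hence $\kappa(A)\le(r-t)/w<a$. As $A$ is a neighbourhood of $x$ in $[\hat u\ge t]$, we conclude that $x\notin k_a[\hat u\ge t]$.

**The case $\xi>0$.** Fix $1\le\beta<\omega^\xi$, and choose $\zeta<\xi$ and $m\in\mathbb N$ with $\beta\le\omega^\zeta m$. For $N\ge m$ let $v_N=(D_{w/N}^{\omega^\zeta})^Nu$. Since $\omega^\zeta N<\omega^\xi$, applying the induction hypothesis $N$ times gives
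$$\tilde k_a^{\omega^\xi}[\hat u\ge t]\subset[\widehat{v_N}\ge t+wa].\tag{7}$$

Let $r'<v_N(z)$. By Lemma 1(b), there are $t'$ and $a_1,\dots,a_N\in[0,R]$ with
$$z\in k_{a_1}^{\omega^\zeta}\cdots k_{a_N}^{\omega^\zeta}[u\ge t'],\qquad r'\le t'+\frac wN\sum_i a_i.$$
Let $b$ be the $m$-th largest of the $a_i$. Keeping only the derivations with the $m$ largest parameters shows that $z\in k_b^{\omega^\zeta m}[u\ge t']\subset k_b^\beta[u\ge t']$. Also $\frac1N\sum a_i\le b+Rm/N$. Hence
$$v_N\le D_w^\beta u+wRm/N.$$
Letting $N\to\infty$ in (7), we find that $\widehat{D_w^\beta u}\ge t+wa$ on $\tilde k_a^{\omega^\xi}[\hat u\ge t]$. Finally, let $\beta\uparrow\omega^\xi$ and use Lemma 1(a) and (5). ∎

**Proof of (1) and (2).** Suppose that $\tilde k_{a_1}^{\omega^{\xi_1}}\cdots\tilde k_{a_n}^{\omega^{\xi_n}}L\ne\emptyset$. For $w\in(0,\infty)^n$ put $v=D_{w_1}^{\omega^{\xi_1}}\cdots D_{w_n}^{\omega^{\xi_n}}0$. Start from $L=[\hat0\ge0]$ and apply Lemma 2 $n$ times. Together with Lemma 1(b), this gives
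$$w\cdot a\le\sup\hat v\le\sup v\le\max\{w\cdot b:b\in P^k_{\boldsymbol\xi}(K)\}.$$
By continuity, the inequality between the outer terms holds for all $w\ge0$. It then holds for all $w\in\mathbb R^n$. Indeed, replacing $w$ by its positive part does not decrease $w\cdot a$, and it leaves the maximum unchanged because the profile is down-closed.

By separation, $a$ lies in the compact convex set $\operatorname{co}P^k_{\boldsymbol\xi}(K)$. Since $P^k_{\boldsymbol\xi}(K)\subset P^k_{\boldsymbol\xi}(L)\subset P^{\tilde k}_{\boldsymbol\xi}(L)$, this proves (1).

By (3), $P^{\tilde s}_{\boldsymbol\xi}(L)\subset2P^{\tilde k}_{\boldsymbol\xi}(L)$ and $P^k_{\boldsymbol\xi}(K)\subset P^s_{\boldsymbol\xi}(K)$. So (2) follows. ∎

### Optimality

Call a sequence of nonempty compact down-closed sets $Q_m\subset\mathbb R_+^m$ a *system* if membership is unaffected by inserting or deleting zero coordinates. The sequence $(P_m(K))_m$ is a system, so the following proposition completes the proof of Theorem A.

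**Proposition 3.** *Let $(Q_m)$ be a system, and let*
$$H=\{x\in\ell_\infty:(x_1,\dots,x_m)\in Q_m\text{ for all }m\}.$$
*Then $H$ is compact, and for all $m$ we have $P_m(H)=Q_m$ and $P_m(\overline{\rm co}\,H)\supset\operatorname{co}Q_m$. For each $n$ there is also a compact $K'\subset\ell_\infty$ with $P_m(K')=Q_m$ for all $m$ and $P_n(\overline{\rm co}\,K')=2\operatorname{co}Q_n$.*

*Proof.* The set $H$ is bounded and pointwise closed, hence compact. Let $j_1<\dots<j_m$. The vector $\sum a_ie_{j_i}$ lies in $H$ if $a\in Q_m$, and in $\operatorname{co}H$ if $a\in\operatorname{co}Q_m$. The tree criterion, applied to $x_t=\sum_{i\le|t|}a_ie_{t_1+\dots+t_i}$, gives $Q_m\subset P_m(H)$ and $\operatorname{co}Q_m\subset P_m(\overline{\rm co}\,H)$.

Conversely, suppose that $s_{a_1}\cdots s_{a_m}H\neq\emptyset$. We may assume that all $a_i>0$. Suppose we have found $x\in s_{a_i}\cdots s_{a_m}H$ and $0=j_0<j_1<\dots<j_{i-1}$ with $x_{j_l}>a_l$ for $1\le l<i$. Take a neighbourhood of $x$ on which these inequalities persist and each of the first $j_{i-1}$ coordinates oscillates by less than $a_i$. It contains $y,z\in s_{a_{i+1}}\cdots s_{a_m}H$ with $\|y-z\|_\infty>a_i$. Since coordinates are nonnegative, one of $y,z$ exceeds $a_i$ at some coordinate $j_i>j_{i-1}$. We continue with that point.

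After $m$ steps we have $x\in H$ with $a\le(x_{j_1},\dots,x_{j_m})\in Q_m$. Thus $P_m(H)=Q_m$.

Now fix $n$. For $\theta\in\{\pm1\}^n$, let $J_\theta$ multiply the $j$-th coordinate by $\theta_i$ when $j\equiv i\pmod n$. Choose distinct positive numbers $c_\theta$. Adjoining one coordinate to $\ell_\infty$, put
$$K'=\bigcup_\theta\ (J_\theta H)\times\{-c_\theta,c_\theta\}.$$
This is a finite disjoint union of relatively clopen copies of $H$, so $P_m(K')=Q_m$ for all $m$. Its convex hull contains every set $J_\theta(\operatorname{co}H)\times\{0\}$. For $b\in\operatorname{co}Q_n$, it therefore contains the points
$$x_t=\Big(\sum_{i\le|t|}(-1)^{t_i}b_i\,e_{n(t_1+\dots+t_i)+i},\ 0\Big),\qquad|t|\le n.$$
The tree criterion gives $2b\in P_n(\overline{\rm co}\,K')$. The reverse inclusion follows from (2). ∎

**Corollary 4.** *Let $\rho$ be a lattice quasi-norm on $c_{00}$ which is unchanged by inserting zero coordinates. Call $K$ $\rho$-summable if $\rho$ is bounded on $\bigcup_nP_n(K)$. Then $\rho$-summability always passes from $K$ to $L$ if and only if $\rho$ is equivalent to a norm.*

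*Proof.* Sufficiency follows from (2). For necessity, let $Q_m=\{a\in\mathbb R_+^m:\rho(a)\le1\}$. These sets are closed by monotonicity and homogeneity, and they form a system. The set $H$ of Proposition 3 is $\rho$-summable. If its hull is also $\rho$-summable, then $\rho$ is bounded on $\bigcup_m\operatorname{co}Q_m$. By the lattice property, $\rho$ is then bounded on the convex hull of its unit ball. So $\rho$ is equivalent to the gauge of that hull. ∎

## 4. Proof of Theorem B

Write $B=B_{X^*}$. We first split every derivation into $N$ smaller ones. We then merge the small derivations into derivations of one common size.

**Lemma 5 (splitting).** *Let $C$ be compact and convex, and let $N\in\mathbb N$. Then*
$$s_{a_1}\cdots s_{a_n}C\subset s_{a_1/N}^N\cdots s_{a_n/N}^NC.$$

*Proof.* For compact sets $H,H'$, translation invariance gives $s_aH+H'\subset s_a(H+H')$. Write $H^{[N]}$ for the sum of $N$ copies of $H$. Applying this inclusion to one summand at a time gives
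$$(s_aH)^{[N]}\subset s_a^N(H^{[N]}).$$
This does not require $H$ to be convex, so it can be iterated. Since $C^{[N]}=NC$, we obtain
$$N\cdot(s_{a_1}\cdots s_{a_n}C)\subset(s_{a_1}\cdots s_{a_n}C)^{[N]}\subset s_{a_1}^N\cdots s_{a_n}^N(NC).$$
Now divide by $N$. ∎

**Lemma 6 (merging).** *If $m=Sz(X,\delta)$ is finite, then $s_{\delta\varepsilon}^mH\subset s_\varepsilon H$ for every compact $H\subset X^*$ and every $\varepsilon>0$.*

*Proof.* If $x\in H\setminus s_\varepsilon H$, there is an open set $V\ni x$ with $V\cap H\subset x+\varepsilon B$. By induction on $j$,
$$V\cap s_{\delta\varepsilon}^jH\subset s_{\delta\varepsilon}^j(x+\varepsilon B)=x+\varepsilon s_\delta^jB.$$
The last set is empty for $j=m$. ∎

In particular, we recover Lancien's inequality for finite indices:
$$Sz(X,\delta\varepsilon)\le Sz(X,\delta)\,Sz(X,\varepsilon).\tag{8}$$
So if $Sz(X,\varepsilon)$ is finite for one $\varepsilon<1$, it is finite for all $\varepsilon>0$. In proving the two inequalities of Theorem B we may assume this. We may also assume that $\dim X=\infty$.

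Suppose that $a_1,\dots,a_n>0$ and $s_{a_1}\cdots s_{a_n}B\ne\emptyset$. Apply Lemma 5. Then apply Lemma 6 with $\delta=a_i/(N\varepsilon)$ to consecutive groups within the $i$-th block of $N$ derivations, omitting any leftover derivations. We obtain
$$\sum_{i=1}^n\left\lfloor\frac{N}{Sz\big(X,a_i/(N\varepsilon)\big)}\right\rfloor\le Sz(X,\varepsilon)-1\qquad(N\in\mathbb N,\ \varepsilon>0).\tag{9}$$

**The summability bound.** Assume that $g=g(X)<\infty$, so that $Sz(X,\delta)\le1+g/\delta$ for all $\delta>0$. Note that $g\ge a_1>0$. Fix $\tau>0$, put $\varepsilon=\tau/N$ in (9), multiply by $\tau/N$, and let $N\to\infty$. This gives
$$\sum_{i=1}^n\frac{\tau}{1+g\tau/a_i}\le g.$$
Letting $\tau\to\infty$ gives $\sum a_i\le g^2$. Hence $\sigma(X)\le g(X)^2$.

**The bound on $Cz$.** Fix $0<\varepsilon<1$, and put $S=Sz(X,\varepsilon)$ and $\gamma=\varepsilon S$. Every neighbourhood of $0$ contains a line, so $s_\delta B\ne\emptyset$ for $\delta<2$. Lemma 5 gives $s_\gamma B\subset s_\varepsilon^SB=\emptyset$. Hence $\gamma\ge2$.

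For $\delta\ge\varepsilon$, Lemma 5 also gives $(Sz(X,\delta)-1)\lfloor\delta/\varepsilon\rfloor<S$. Therefore
$$Sz(X,\delta)\le1+2\gamma/\delta\le3\gamma/\delta\qquad(\varepsilon\le\delta\le2).$$

Take $N=\lceil1/\varepsilon\rceil$, so that $1\le N\varepsilon<2$. All $a_i$ are at most $2$. If $a_i\ge3\gamma\varepsilon$, then $a_i/(N\varepsilon)\in[\varepsilon,2]$. Thus (9) gives
$$\sum_i\lfloor a_i/(3\gamma\varepsilon)\rfloor<S.$$
Also, fewer than $S$ of the $a_i$ are at least $\varepsilon$. It follows that
$$\sum_{i=1}^na_i\le n\varepsilon+3\gamma\varepsilon\sum_{a_i\ge\varepsilon}\Big(\Big\lfloor\frac{a_i}{3\gamma\varepsilon}\Big\rfloor+1\Big)\le n\varepsilon+6\gamma^2.$$
This bound extends to all $a\in\operatorname{co}P_n(B)$. If $\tilde s_{4\varepsilon}^nB\neq\emptyset$, then (2) gives $(2\varepsilon,\dots,2\varepsilon)\in\operatorname{co}P_n(B)$. Hence $n\le6\gamma^2/\varepsilon=6\varepsilon S^2$, as required.

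**Norming sets.** Suppose that $cB\subset L\subset c'B$ with $c>0$. Then
$$\sigma(K)\le c'\sigma(X)\le c'g(X)^2\le c'c^{-2}g(L)^2.$$
Conversely, $g(L)\le\sigma(L)\le2\sigma(K)$ by Theorem A. ∎

## 5. Proof of Theorem C

When $X$ has a 1-unconditional basis, we regard elements of $X^*$ as functions on the index set of the basis. We write $Fx=\mathbf 1_Fx$.

**Lemma 7.** *Let $X$ have a 1-unconditional basis, let $H\subset X^*$ be compact, and suppose that $s_\varepsilon^NH\neq\emptyset$, where $\varepsilon>0$. Then there are $x\in H$ and disjoint finite sets $F_1,\dots,F_N$ with $\|F_ix\|>\varepsilon/3$ for all $i$.*

*Proof.* Suppose that $0\le j<N$ and that $x\in s_\varepsilon^{N-j}H$ satisfies the inequalities for $F_1,\dots,F_j$. Let $F$ be the union of these sets. Choose a neighbourhood $V$ of $x$ on which the inequalities persist and such that $\|F(y-z)\|<\varepsilon/3$ for $y,z\in V$.

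There are $y,z\in V\cap s_\varepsilon^{N-j-1}H$ with $\|y-z\|>\varepsilon$. One of them, say $y$, satisfies $\|y-Fy\|>\varepsilon/3$. Hence $\|F_{j+1}y\|>\varepsilon/3$ for some finite set $F_{j+1}$ disjoint from $F$. We continue with $y$. ∎

### Proof of part 1

Let $T$ be the tree of nonempty finite sequences of positive integers, ordered by extension $\preceq$. In $\ell_\infty(T)=\ell_1(T)^*$ put
$$E=\Big\{x:\ \sum_{t\in A}|t|\,|x(t)|\le1\text{ for every finite antichain }A\subset T\Big\}.$$
This set is compact and absolutely convex. For $x\in E$ and $\lambda>0$ we have
$$\#\{t:|x(t)|\ge\lambda\}\le1/\lambda.\tag{10}$$
Indeed, let $F$ be a finite set on which $|x|\ge\lambda$, and let $A$ be its set of maximal elements. Then $A$ is an antichain, and $\#F\le\sum_{t\in A}|t|\le1/\lambda$.

Lemma 7 and (10) give $g(E)\le3$. On the other hand, $E$ contains all the vectors $\sum_{r\preceq t}e_r/|r|$. By the tree criterion, $(1,\frac12,\dots,\frac1n)\in P_n(E)$ for every $n$. So $\sigma(E)=\infty$. ∎

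### A family of renormings of $c_0$

**Lemma 8.** *Let $G\ge1$ and $M\in\mathbb N$. There are $n\in\mathbb N$ and a space $Y$, isomorphic to $c_0$ and with a 1-unconditional basis, with the following properties.*

*(a) Some $a\in P_n(B_{Y^*})$ satisfies $\sum a_i\ge G^2$.*

*(b) If $x\in Y^*$ and $F_1,\dots,F_N$ are disjoint finite sets with $N\le M$, then $\sum_i\|F_ix\|\le3\|x\|$.*

*(c) If $x\in Y^*$ and $F_1,\dots,F_N$ are disjoint finite sets, with $N$ arbitrary, there are $\alpha_i,\beta_i\ge0$ such that*
$$\|F_ix\|\le\alpha_i+\beta_i,\qquad\sum_i\alpha_i\le3G\|x\|,\qquad\#\{i:\beta_i\ge\lambda\}\le\frac{\|x\|}{G^2\lambda}\quad(\lambda>0).$$

*Proof.* Choose conjugate exponents $p,q\in(1,\infty)$ with $M^{1/q}\le2$. Put $\eta=G^{-q-1}$ and $\Lambda_n=\sum_{i\le n}1/i$. Let $n$ be the least positive integer with $\eta\Lambda_n^{1/q}\ge G^2$. Then also $\eta\Lambda_n^{1/q}\le2G^2$.

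Let $T_n=\{t\in T:|t|\le n\}$. In $\ell_1(T_n)=c_0(T_n)^*$ define
$$U=\{x:\|x\|_p\le1,\ \|x\|_1\le G\},$$
$$W=\Big\{x:\ x\text{ is supported on a chain and }\sum_t|t|^{p-1}|x(t)|^p\le\eta^p\Big\}.$$
By Hölder's inequality, $\|x\|_1\le\eta\Lambda_n^{1/q}\le2G^2$ on $W$. Also $B_{\ell_1}\subset U$. Hence
$$\|f\|=\sup_{x\in U\cup W}|\langle x,f\rangle|$$
is an equivalent 1-unconditional norm on $c_0(T_n)$. Let $Y$ be the resulting space. By the bipolar theorem, $B_{Y^*}=\overline{\rm co}(U\cup W)$. The dual norm therefore satisfies
$$\|x\|_\infty\le\|x\|\le\max(\|x\|_p,\|x\|_1/G)\le\|x\|_1.\tag{11}$$

(a) Put $a_i=\eta\Lambda_n^{-1/p}/i$. Then $\sum_{i\le n}i^{p-1}a_i^p=\eta^p$, so $W$ contains all the vectors $\sum_{r\preceq t}a_{|r|}e_r$ with $t\in T_n$. By (11), $\|e_r\|=1$. The tree criterion gives $a\in P_n(B_{Y^*})$, and $\sum a_i=\eta\Lambda_n^{1/q}\ge G^2$.

(b) The function $x\mapsto\sum_i\|F_ix\|$ is convex and continuous, so it suffices to bound it by $3$ on $U\cup W$. On $U$, (11) and Hölder's inequality bound it by $N^{1/q}+1\le3$. For $x\in W$, the definition of $W$ gives
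$$\|F_ix\|\le\eta^{-1}\Big(\sum_{t\in F_i}|t|^{p-1}|x(t)|^p\Big)^{1/p}.$$
So the sum is at most $N^{1/q}\le2$.

(c) Let $E'=\{z\in\ell_1(T_n):z\in\eta E,\ \|z\|_1\le2G^2\}$. This is a compact convex set containing $0$.

For $x\in W$, let $y$ be the restriction of $x$ to $\{t:|t||x(t)|>\eta\}$. Then
$$\|y\|_1\le\eta^{1-p}\sum_t|t|^{p-1}|x(t)|^p\le\eta\le1,$$
so $y\in U$. A chain meets an antichain at most once, so $x-y\in E'$. Thus the compact convex set $U+E'$ contains $U\cup W$, and hence it contains $B_{Y^*}$.

By homogeneity we may assume that $\|x\|=1$. Write $x=y+z$ with $y\in U$ and $z\in E'$. Every $v\in\ell_1(T_n)$ satisfies
$$\|v\|_p\le(\|v\|_1/G)^{1/p}(G^{q-1}\|v\|_\infty)^{1/q}\le\|v\|_1/G+G^{q-1}\|v\|_\infty.$$
By (11) we may therefore take
$$\alpha_i=\|F_iy\|_1+\|F_iz\|_1/G,\qquad\beta_i=G^{q-1}\|F_iz\|_\infty.$$
Then $\sum\alpha_i\le G+2G$. By (10), $\#\{i:\beta_i\ge\lambda\}\le\eta G^{q-1}/\lambda=1/(G^2\lambda)$. ∎

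### Proof of part 2

Take $Y$ from Lemma 8 with $M=1$. By (a), $\sigma(Y)\ge G^2$. Suppose that $s_\varepsilon^NB_{Y^*}\ne\emptyset$, and apply Lemma 7 and then (c). For each $i$, either $\alpha_i>\varepsilon/6$ or $\beta_i>\varepsilon/6$. Hence
$$N\varepsilon\le18G+6G^{-2}\le24G.\qquad∎$$

### Proof of part 3

Put $G_j=2^j$, $M_1=1$ and $\varepsilon_0=1$. Given $M_j$, let $Y_j$ and $n_j$ be given by Lemma 8 for the pair $(G_j,M_j)$. Then choose an integer $M_{j+1}>M_j$ so large that
$$\varepsilon_j:=\frac{21G_j}{M_{j+1}}\le\min\Big(\frac{G_j^2}{2n_j},\ \frac{\varepsilon_{j-1}}2\Big).$$
Let $X=(\bigoplus_{j\ge1}Y_j)_{c_0}$ and $B=B_{X^*}$. This space has a 1-unconditional basis, and $X^*=(\bigoplus_j Y_j^*)_{\ell_1}$.

**Upper bound for $Sz$.** Suppose that $N\le M_{j+1}$ and $s_\varepsilon^NB\ne\emptyset$. Take $x=(x_l)\in B$ and $F_1,\dots,F_N$ from Lemma 7. Then
$$\varepsilon/3<\|F_ix\|=\sum_l\|F_ix_l\|.$$
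For $l\le j$, Lemma 8(c) gives numbers $\alpha_{i,l},\beta_{i,l}$. Put
$$\alpha_i=\sum_{l\le j}\alpha_{i,l}+\sum_{l>j}\|F_ix_l\|,\qquad\beta_i=\sum_{l\le j}\beta_{i,l}.$$
Lemma 8(b) applies for every $l>j$, so $\sum_i\alpha_i\le3G_j\sum_l\|x_l\|\le3G_j$.

If $\beta_i\ge\lambda$, then $\beta_{i,l}\ge2^{-l}\lambda$ for some $l\le j$. Hence
$$\#\{i:\beta_i\ge\lambda\}\le\sum_{l\le j}\frac{2^l}{4^l\lambda}\le\frac1\lambda.$$
As in part 2, $N\varepsilon\le18G_j+6\le21G_j$.

If $\varepsilon>\varepsilon_j$, this rules out $N=M_{j+1}$, so $Sz(X,\varepsilon)\le M_{j+1}$. We may then apply the estimate with $N=Sz(X,\varepsilon)-1$, which gives
$$\varepsilon\,(Sz(X,\varepsilon)-1)\le21G_j\qquad(\varepsilon>\varepsilon_j).\tag{12}$$
In particular, $Sz(X,\varepsilon)$ is finite for all $\varepsilon>0$. By Theorem B, so is $Cz(X,\varepsilon)$.

**Lower bound for $Cz$.** For compact convex $C$, Lemma 5 gives
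$$s_aC\subset s_\varepsilon^{\lfloor a/\varepsilon\rfloor}C\subset\tilde s_\varepsilon^{\lfloor a/\varepsilon\rfloor}C.$$
The last set is again compact and convex, so this inclusion can be iterated. Thus $s_{a_1}\cdots s_{a_n}B\ne\emptyset$ implies $Cz(X,\varepsilon)>\sum_i\lfloor a_i/\varepsilon\rfloor$. Consequently,
$$\varepsilon\,Cz(X,\varepsilon)\ge\sum_ia_i-n\varepsilon\qquad\text{for all }a\in P_n(B).$$
The ball $B$ contains the canonical copy of $B_{Y_j^*}$. By Lemma 8(a) and the choice of $\varepsilon_j$,
$$\varepsilon\,Cz(X,\varepsilon)\ge G_j^2-n_j\varepsilon\ge G_j^2/2\qquad(\varepsilon\le\varepsilon_j).\tag{13}$$

**Conclusion.** Let $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$ with $j\ge1$. Applying (12) with $j+1$ gives $\varepsilon Sz(X,\varepsilon)\le42G_j+1\le43G_j$. Combining this with (13), we get
$$Cz(X,\varepsilon)\ge\frac{\varepsilon\,Sz(X,\varepsilon)^2}{2\cdot43^2}\ge\frac{\varepsilon\,Sz(X,\varepsilon)^2}{4000},\qquad\frac{Cz(X,\varepsilon)}{Sz(X,\varepsilon)}\ge\frac{G_j}{86}.$$
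By (13), $\varepsilon Cz(X,\varepsilon)\to\infty$ as $\varepsilon\to0$. Theorem B then gives $\varepsilon Sz(X,\varepsilon)\to\infty$. Finally, (8) gives $Sz(X,\varepsilon/c)\le Sz(X,1/c)\,Sz(X,\varepsilon)$. Hence $Cz(X,\varepsilon)/Sz(X,\varepsilon/c)\to\infty$ for every $c\ge1$. ∎
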